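\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent CLAIM #1:\ }
\newcommand{\step}[1]{\medskip\noindent Step #1:\ }
\newcommand{\topic}[1]{\medskip\noindent{\em #1.}\ }

\begin{document}

\title{Pin Structures and Quadratic Functions\\ by Unoriented Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preview}

We give a short proof of the theorem of Brumfiel and Morgan [1] that describes
the Pin$^-$ structures on a compact $n$-manifold $M$ in terms of its
$(n-1)$-cocycles. The manifold may have boundary, and it carries an arbitrary
ordered triangulation. Coefficients are $\Z/2$ unless otherwise shown, and Pin
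always means Pin$^-$. A function $Q\colon Z^{n-1}(M,\partial M)\to\Z/4$ is
called {\em quadratic} if
\begin{align}
Q(p+q)&=Q(p)+Q(q)+2\int_M p\cup_{n-2}q, \label{Q1}\\
Q(dc)&=2\int_M Sq^2c=2\int_M (c\cup_{n-4}c+c\cup_{n-3}dc) \label{Q2}
\end{align}
for all $p,q\in Z^{n-1}(M,\partial M)$ and $c\in C^{n-2}(M,\partial M)$. The
factor 2 stands for the inclusion of $\Z/2$ in $\Z/4$.

\claim{1.1(P)} There is a canonical bijection $s\mapsto Q_s$ from the
equivalence classes of Pin structures on $M$ to the quadratic functions on $M$.
For $a\in H^1(M)$ it satisfies
\begin{equation}\label{equiv}
Q_{s+a}(p)=Q_s(p)+2\int_M a\cup p .
\end{equation}

\claim{1.1(S)} If $M$ is oriented, every quadratic function takes its values in
$2\Z/4\cong\Z/2$, and these functions correspond canonically to the equivalence
classes of Spin structures on $M$.

\medskip
As in [1], {\em canonical} allows for one universal choice of sign, which is
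settled by picking a Pin structure on $\R P^2$. We will check that the bijection
is compatible with changes of triangulation and that it is the same bijection as
in [1]. We first work with smooth or PL manifolds. It is remarked in [1] that
the theorem also holds for homology manifolds and Poincar\'e duality spaces, and
we prove it for these as well.

Here is the method. Suppose that $M$ lies in the boundary of an $(n+1)$-manifold
$W$, and that $p$ extends to a cocycle $P$ on $W$ vanishing on the rest of the
boundary. We do not require $W$ to be Pin. If $o(W,s)\in H^2(W,M)$ is the
obstruction to extending $s$ over $W$, we put
\begin{equation}\label{wzw}
Q_s(p)=2\int_W \bigl(Sq^2P+o(W,s)\cup P\bigr).
\end{equation}
Wu's formula makes this well defined, and Stokes' theorem gives \eqref{Q1},
\eqref{Q2} and \eqref{equiv}. Such a pair $(W,P)$ exists unless
$\int_M Sq^1p=1$. In the exceptional case we add to $M$ a thickened M\"obius
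band, to which we assign the value 1. This is consistent because two copies of
the band bound a cylinder, on which \eqref{wzw} gives the value 2.

Formula \eqref{wzw} is not new. In the oriented case it is the
Wess--Zumino--Witten type formula of Gaiotto and Kapustin [2], and with $W$ a
Spin manifold it is the basis of the Spin case in [1, \S2.2]. Thorngren
[3, \S2.4] records the unoriented formula. He notes that it is incomplete, since
$(W,P)$ need not exist and the answer must sometimes have order 4. For the same
two reasons Brumfiel and Morgan set this method aside for Pin manifolds
[1, \S2.5]. Their proof goes instead through two-stage Postnikov spectra, a
cochain suspension formula for the $\cup_i$ products, and the Pin bordism of
$\R P^2$, with a separate geometric argument for \eqref{equiv}. The later
constructions that we know are local. Kobayashi [4] extends the Grassmann
integral of [2] to barycentric subdivisions of unoriented manifolds. Tata [5]
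handles general ordered triangulations using vector fields and curves in the
dual 1-skeleton; see also [6]. These constructions produce explicit formulas,
which ours does not. But they depend on simplex-by-simplex calculations with
$\cup_{n-2}$ and on chain representatives for Stiefel--Whitney classes.

Our contribution is to show that \eqref{wzw} can be completed after all, and
that doing so proves the whole theorem. The proof of Claim 1.1 needs no formula
for $\cup_i$ other than the coboundary formula, and no bordism groups of a point
other than the unoriented groups in dimensions 0 and 1. Choosing reference
manifolds for the classes that do not bound is a familiar device; see for
example [7, \S2.4]. The passage from $\Z/2$ to $\Z/4$ is in the spirit of
Brown's work on the Kervaire invariant [8].

\subsection{Organization of the Paper}

The standard facts that we use are listed in \S1.3. No result of [1] is assumed.
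Chapter 2 contains the construction of $Q_s$ and the proof that $s\mapsto Q_s$
is a bijection. In Chapter 3 we show that the construction is canonical, compare
it with that of [1], and extend it to Poincar\'e duality spaces.

\subsection{Cochains, Pin Structures and Bordism}

Until \S3.3, manifolds are compact and PL. This includes smooth manifolds with
smooth triangulations. A triangulation is {\em ordered} if its vertices have a
partial order that is total on each simplex. Cochains are normalized, and
$\int_M$ is the sum of the values on the top simplices.

\topic{Steenrod's products {\rm [9]}} The bilinear products $\cup_i$ commute
with order preserving simplicial maps, vanish for $i<0$, and satisfy
$$d(y\cup_i z)=dy\cup_i z+y\cup_i dz+y\cup_{i-1}z+z\cup_{i-1}y.$$
For a $k$-cochain $c$ put $Sq^2c=c\cup_{k-2}c+c\cup_{k-1}dc$. On cocycles this
represents the usual Steenrod square. Expanding by the coboundary formula gives
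\begin{equation}\label{sq}
d\,Sq^2c=Sq^2dc,\qquad Sq^2(P+P')=Sq^2P+Sq^2P'+d(P\cup_{n-2}P')
\end{equation}
for any cochain $c$ and any $(n-1)$-cocycles $P,P'$.

\topic{Wu's formulas} Write $v=w_2+w_1^2$. If $X$ is a manifold and
$y\in H^*(X,\partial X)$ has the appropriate degree, then
$\int_XSq^1y=\int_Xw_1(X)\cup y$ and $\int_XSq^2y=\int_Xv(X)\cup y$. In
particular, for $p\in Z^{n-1}(M,\partial M)$ we may define
\begin{equation}\label{eps}
\eps(p)=\int_Mp\cup_{n-2}p=\int_MSq^1p=\int_Mw_1(M)\cup p\ \in\Z/2 .
\end{equation}

\topic{Pin structures {\rm [10, \S1]}} A Pin structure on a stable bundle $\xi$
over $X$ is a lift of its classifying map to the homotopy fibre of the universal
class $v$. We identify lifts that are homotopic through lifts, so that `Pin
structure' from now on means an equivalence class. A Pin structure on a manifold
is one on its tangent bundle, and on an oriented manifold this is the same as a
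Spin structure. By obstruction theory, Pin structures exist exactly when
$v(\xi)=0$, and they then form a torsor under $H^1(X)$. A structure $s$ given
over a subcomplex $A$ has a natural obstruction class $o(X,s)\in H^2(X,A)$. This
class vanishes if $s$ extends over $X$, it maps to $v(\xi)\in H^2(X)$, and
\begin{equation}\label{obs}
o(X,s+a)=o(X,s)+\delta a\qquad\text{for } a\in H^1(A).
\end{equation}

If $M$ is a codimension zero submanifold of $\partial W$, the outward normal
identifies $TW|_M$ with $TM\oplus\R$. So a Pin structure $s$ on $M$ defines
$o(W,s)\in H^2(W,M)$. We need one familiar fact about this identification:
\begin{equation}\label{flip}
\text{\em reversing the normal direction changes $s$ to $s+w_1(M)$.}
\end{equation}
Indeed, the mapping torus of the automorphism $1\oplus(-1)$ of $TM\oplus\R$ is
the bundle $TM\oplus L$ over $M\times S^1$, where $L$ is the nontrivial line
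bundle on $S^1$. By \eqref{obs}, the change in $s$ is the coefficient of
$w_1(L)$ in $v(TM\oplus L)$. The Whitney formula shows that this coefficient is
$w_1(M)$.

\topic{Unoriented bordism {\rm [11]}} Unoriented PL bordism $\NN_*$ is a
homology theory, with $\NN_0(pt)=\Z/2$ and $\NN_1(pt)=0$. A map
$f\colon(M,\partial M)\to(Y,*)$ represents zero in $\NN_n(Y,*)$ exactly when it
extends to a map $(W,V)\to(Y,*)$, where $W$ is a manifold with
$\partial W=M\cup V$ and $M\cap V=\partial M=\partial V$.

\section{Quadratic Functions}

When $n=0$ there is one Pin structure and one quadratic function, so we assume
$n\geq1$.

\subsection{A Reduction}

We begin with two easy observations, which are also made in [1, \S1.1]. Suppose
that $M$ has a quadratic function $Q$. Then $Q(0)=0$ by \eqref{Q1}. So
\eqref{Q2} gives $\int_Mv(M)\cup c=\int_MSq^2c=0$ for every relative
$(n-2)$-cocycle $c$. By duality $v(M)=0$, and $M$ has a Pin structure.

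Next, the difference of two quadratic functions is additive and vanishes on
coboundaries. By duality it equals $p\mapsto2\int_Ma\cup p$ for exactly one
$a\in H^1(M)$.

It therefore suffices to attach to each Pin structure $s$ a function $Q_s$
satisfying \eqref{Q1}, \eqref{Q2} and \eqref{equiv}. The map $s\mapsto Q_s$ is
then automatically a bijection.

\subsection{Cocycles That Bound}

Let $p_1,\dots,p_r\in Z^{n-1}(M,\partial M)$, where $r=1$ or 2. A {\em filling}
of $(M;p_1,\dots,p_r)$ is a manifold $W$ with $\partial W=M\cup V$ as in \S1.3,
together with an ordered triangulation extending that of $M$, and cocycles
$P_i\in Z^{n-1}(W,V)$ with $P_i|_M=p_i$. Stokes' theorem for a filling reads
\begin{equation}\label{stokes}
\int_Wdy=\int_My\qquad\text{for } y\in C^n(W,V).
\end{equation}

\claim{2.1} A filling exists if and only if each $\eps(p_i)=0$ and, in the case
$n=r=2$, also $\int_Mp_1\cup p_2=0$.

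\medskip
The conditions are necessary by \eqref{stokes}. For the converse, let
$Y=K(\Z/2,n-1)^r$ with fundamental classes $\iota_i$, and let
$f\colon(M,\partial M)\to(Y,*)$ classify the $p_i$. The groups
$H_j(Y,*;\NN_{n-j}(pt))$ vanish for $j\leq n-2$ by connectivity, and for $j=n-1$
because $\NN_1(pt)=0$. So the Atiyah--Hirzebruch spectral sequence shows that
$\NN_n(Y,*)\to H_n(Y,*)$ is injective. The group $H^n(Y,*)$ is spanned by the
classes $Sq^1\iota_i$, together with $\iota_1\iota_2$ when $n=r=2$. Our
conditions thus say that $f_*[M]=0$. Hence $f$ extends to a map
$F\colon(W,V)\to(Y,*)$.

Triangulate $W$ so that $V$ and a subdivision of $M$ are subcomplexes. To
recover the given triangulation, attach a collar $M\times[0,1]$ with the
subdivision at the inner end and the given triangulation at the outer end.
Triangulate its prisms by coning, in order of increasing dimension, and add
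$\partial M\times[0,1]$ to $V$. Extend the vertex order of $M$ to a total order
of all the vertices. Finally, choose cocycles $P_i$ representing $F^*\iota_i$.
Since $C^*(W,V)\to C^*(M,\partial M)$ is onto, we can correct them by
coboundaries so that $P_i|_M=p_i$. \qed

\subsection{A Construction for Cocycles That Bound}

A {\em triple} $T=(M,s,p)$ consists of a triangulated $n$-manifold, a Pin
structure on it, and a relative $(n-1)$-cocycle. If $\eps(p)=0$, choose a
filling $(W,P)$ of $(M;p)$ and set
$$\kappa(M,s,p)=\int_W\bigl(Sq^2P+o(W,s)\cup P\bigr)\in\Z/2 .$$
Here $o(W,s)\cup P$ lies in $H^{n+1}(W,M\cup V)=H^{n+1}(W,\partial W)$, so it
can be integrated.

\claim{2.2} The number $\kappa$ has the following properties.
\begin{itemize}
\item[(a)] $\kappa(M,s+a,p)=\kappa(M,s,p)+\int_Ma\cup p$.
\item[(b)] $\kappa$ does not depend on the filling. In particular, it is
additive under disjoint union of triples with $\eps=0$.
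\item[(c)] If $(M;p,q)$ has a filling, then
$$\kappa(M,s,p+q)=\kappa(M,s,p)+\kappa(M,s,q)+\int_Mp\cup_{n-2}q.$$
\item[(d)] $\kappa(M,s,dc)=\int_MSq^2c$.
\item[(e)] $\kappa(T\sqcup T)=\eps(p)$ for every triple $T=(M,s,p)$.
\end{itemize}

\step{1} We prove (a), using one filling for both sides. Extend a cocycle
representing $a$ to a cochain $\tilde a$ on $W$. By \eqref{obs} and
\eqref{stokes}, the change in $\kappa$ is
$\int_Wd\tilde a\cup P=\int_Wd(\tilde a\cup P)=\int_Ma\cup p$.

\step{2} For (b), write $\kappa_W(s)$ and $\kappa_{W'}(s)$ for the values given
by two fillings. Glue the fillings along $M$. We get a manifold $X$ with
boundary $V\cup V'$, and a cocycle $\widehat P\in Z^{n-1}(X,\partial
X)$.\footnote{The union may be a $\Delta$-complex rather than a simplicial
complex. This makes no difference to cochains or to their products.} Put the
structure $s$ on $TX|_M$ using the normal that points out of $W$. This normal
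points into $W'$. So by \eqref{flip} the class $o(X,s)\in H^2(X,M)$ restricts to
$o(W,s)$ on $W$ and to $o(W',s+w_1)$ on $W'$. It also maps to $v(X)$. Wu's
formula and (a) now give
$$0=\int_X\bigl(Sq^2\widehat P+v(X)\cup\widehat P\bigr)
=\kappa_W(s)+\kappa_{W'}(s+w_1)=\kappa_W(s)+\kappa_{W'}(s)+\eps(p),$$
and $\eps(p)=0$.

\step{3} For (c), let $(W,P,P')$ be a filling of $(M;p,q)$, and use $P+P'$ to
fill $p+q$. The obstruction term is linear in the cocycle, so (c) follows from
\eqref{sq} and \eqref{stokes}. For (d), let $W$ be any filling of $(M;0)$.
Extend $c$ by zero to $\tilde c\in C^{n-2}(W,V)$, and use $P=d\tilde c$. The
class of $P$ in $H^{n-1}(W,V)$ is zero, so the obstruction term vanishes. What
remains is $\int_WSq^2d\tilde c=\int_Wd\,Sq^2\tilde c=\int_MSq^2c$.

\step{4} For (e), fill $T\sqcup T$ by $W=M\times[0,1]$ with the usual product
triangulation, and let $P$ be the pullback of $p$. Then $Sq^2P$ is the pullback
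of an $(n+1)$-cochain on $M$, so it is zero. By \eqref{flip}, the product Pin
structure on $W$ induces $s$ at one end and $s+w_1$ at the other. Therefore
$$\kappa\bigl((M,s,p)\sqcup(M,s+w_1,p)\bigr)=0.$$
Changing the structure on the second copy back to $s$ adds
$\int_Mw_1\cup p=\eps(p)$, by (a). \qed

\subsection{The Construction for All Cocycles}

For $n\geq2$, let $N$ be the product of a M\"obius band with $[0,1]^{n-2}$,
triangulated in any way. It is homotopy equivalent to a circle, so it has a Pin
structure $t$. Let $x$ be a cocycle generating $H^{n-1}(N,\partial N)=\Z/2$.
Since $w_1(N)\neq0$, we have $\eps(x)=1$. Fix the triple $T_0=(N,t,x)$ once and
for all.

Given any triple $T=(M,s,p)$, choose an integer $k\geq0$ with
$k\equiv\eps(p)\pmod2$, and let $kT_0$ denote the disjoint union of $k$ copies
of $T_0$. By Claim 2.1 the union $T\sqcup kT_0$ has a filling. We define
\begin{equation}\label{def}
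Q_s(p)=Q(T)=2\,\kappa(T\sqcup kT_0)-k\ \in\Z/4 .
\end{equation}
When $n=1$ we always have $\eps(p)=0$, and we take $k=0$.

By (b) and (e), replacing $k$ by $k+2$ changes \eqref{def} by
$2\kappa(T_0\sqcup T_0)-2=0$. So $Q$ is well defined. It follows at once that
\begin{equation}\label{props}
Q(T\sqcup T')=Q(T)+Q(T'),\qquad Q=2\kappa\ \text{ when }\eps=0,\qquad Q(T_0)=1.
\end{equation}
Equation \eqref{equiv} follows from (a), and \eqref{Q2} follows from (d). In
particular $Q_s(0)=0$. To prove \eqref{Q1}, consider the defect
$$D(M,s;p,q)=Q_s(p+q)-Q_s(p)-Q_s(q)-2\int_Mp\cup_{n-2}q .$$
It is additive under disjoint union, and by (c) it vanishes whenever $(M;p,q)$
has a filling. For $n=1$ a filling always exists, and we are done. For $n\geq2$,
the defect also vanishes on the three examples
$$(N,t;x,0),\qquad(N,t;0,x),\qquad(N,t;x,x).$$
This is clear for the first two, and for the third $D=0-1-1-2=0$ in $\Z/4$. On
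these examples the pair $(\eps(p),\eps(q))$ takes the values $(1,0)$, $(0,1)$,
$(1,1)$. When $n=2$, the number $\int p\cup q$ takes the values $0,0,1$. So by
Claim 2.1, every $(M,s;p,q)$ acquires a filling after we add a suitable
selection of the three examples. Adding them does not change $D$. Hence $D=0$.

By \S2.1, we have now constructed the bijection of Claim 1.1(P).

If $M$ is oriented, then $\eps=0$. Taking $q=p$ in \eqref{Q1} shows that every
quadratic function satisfies $2Q=0$. Moreover $Q_s=2\kappa$, so the choice of
$T_0$ plays no part. This gives Claim 1.1(S).

\section{Naturality and More General Spaces}

\subsection{The Sign and the Triangulation}

The only choice we made was that of $T_0$, and it affects only a sign. Suppose
$Q'$ is any $\Z/4$-valued function of $n$-dimensional triples that has the first
two properties in \eqref{props}. Then $Q'(T)=2\kappa(T\sqcup kT_0)-kQ'(T_0)$,
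and $2Q'(T_0)=2$ by (e). So $Q'(T_0)=\pm1$, and accordingly $Q'=Q$ or $Q'=-Q$.
Both signs occur, since we may replace $t$ by $t+w_1(N)$.

The next statement contains the naturality of $Q$. Here $\Omega^{pin}_*$ denotes
Pin bordism.

\claim{3.1} Let $(X,A)$ be a finite ordered simplicial pair with $\dim X\leq n$,
and let $z\in Z^{n-1}(X,A)$. There is a homomorphism
$\lambda_z\colon\Omega_n^{pin}(X,A)\to\Z/4$ such that
$$\lambda_z[M,s,u]=Q_s(u^*z)$$
for every order preserving simplicial map $u\colon(M,\partial M)\to(X,A)$.

\medskip
By simplicial approximation, every bordism class has a representative of this
kind. Since $Q$ is additive, it is enough to show that $Q_s(u^*z)=0$ when
$[M,s,u]=0$. In that case $s$ extends over some $W$, and $u$ extends to
$F\colon(W,V)\to(X,A)$. Triangulate $W$ as in \S2.2. Apply the relative
simplicial approximation theorem [12], first to $V$ and then to $W$. This makes
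$F$ simplicial without altering $u$ or the triangulation of $M$. Extend the
vertex order of $X$ to a total order. Order the vertices of $W$ by their images
in $X$, breaking ties by a total order that extends the order of $M$. Then $F$
preserves order, and each simplex of $M$ keeps its original order. So $P=F^*z$
fills $u^*z$. We have $o(W,s)=0$, and $Sq^2P=F^*Sq^2z=0$ because $\dim X\leq n$.
Hence $Q_s(u^*z)=0$. \qed

\medskip
Now take $(X,A)=(M,\partial M)$. Let $b\colon M'\to M$ be an order preserving
simplicial map that is homotopic, as a map of pairs, to a PL homeomorphism
carrying $s'$ to $s$. Then $[M',s',b]=[M,s,Id]$, and so
\begin{equation}\label{nat}
Q_s(p)=Q_{s'}(b^*p).
\end{equation}
Any two ordered triangulations of $M$ receive such maps from a single $M'$. To
see this, let $M'$ be the barycentric subdivision of a common subdivision, with
its vertices ordered by dimension. Send each vertex to the last vertex of the
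smallest simplex that contains it in the given triangulation. Thus \eqref{nat}
identifies the functions $Q_s$ belonging to different triangulations and vertex
orders.

\subsection{Comparison with the Function of Brumfiel and Morgan}

For $n\geq2$, let $X=\Sigma^{n-2}\R P^2$, and let $z$ be the cocycle generating
$H^{n-1}(X,*)$ that is obtained by suspending a generating cocycle of $\R P^2$.
Choose a Pin structure on $\R P^2$, and let
$$g\in\Omega_n^{pin}(X,*)\cong\Omega_2^{pin}(\R P^2,*)$$
be the class of the identity map of $\R P^2$. This group has order at most 4,
because $\Omega_0^{pin}(pt)$ and $\Omega_1^{pin}(pt)$ are both $\Z/2$. By
\eqref{def} we have $Q\equiv\eps\pmod2$. Since $g$ maps to the generator of
$H_n(X,*)$, on which $Sq^1z$ is nonzero, $\lambda_z(g)$ is odd. So $\lambda_z$
is an isomorphism.

We fix the sign of $Q$ by requiring $\lambda_z(g)=1$. In this way one choice on
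$\R P^2$ settles the sign in every dimension. With this normalization,
$Q_s(u^*z)$ is the Pin bordism class of $u$, written as a multiple of $g$. That
is the definition adopted in [1, \S2.5 and \S6.6]. The values on other cocycles
are obtained there by subdividing and applying \eqref{Q1}, \eqref{Q2} and
\eqref{nat}. Our function obeys all of these rules, so the two functions
coincide. For $n=1$, both assign the value 0 to the constant cocycle 1 on a
circle precisely when the Pin structure on the circle bounds.

\subsection{Poincar\'e Duality Spaces}

Now let $(M,\partial M)$ be a finite ordered simplicial pair that is a
Poincar\'e pair of formal dimension $n$. Triangulated topological manifolds and
homology manifolds are examples. We let $\int_M$ be evaluation on a fixed mod 2
fundamental cycle $[M]$, which is unique if $\dim M=n$. The proof in Chapter 2
carries over once fillings are allowed to be normal spaces in the sense of Quinn
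[13]. Here are the details.

Given a pair $(X,A)$ and a stable spherical fibration $\xi$ over $X$, let
$h_j(X,A)$ be the $j$th homotopy group of the relative Thom spectrum, with the
Thom class $U$ placed in degree 0. This is a homology theory for pairs over
$BG$, and it has a natural map to $H_j(X,A)$. The Cartan formula gives
$$\bigl(Sq^2y+w_2(\xi)\,y\bigr)U=Sq^2(yU)+Sq^1(Sq^1y\cdot U)$$
for $y\in H^*(X,A)$. Steenrod squares evaluate to zero on spherical classes, so
we obtain Wu's formula in the following form:
\begin{equation}\label{wu}
Sq^2y+w_2(\xi)\,y\ \text{ vanishes on the image of }h_*(X,A).
\end{equation}

By Spivak's theorem [14], $M$ carries a normal fibration $\nu$ and a class
$\rho\in h_n(M,\partial M)$ that maps to the fundamental class. We regard these
as part of the structure of $M$. For a manifold they are the normal bundle and
the Pontrjagin--Thom collapse. Define Pin structures and their obstruction
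classes as in \S1.3, with the stable inverse of $\nu$ in place of the tangent
bundle. The class being killed is then $w_2(\nu)$, which by \eqref{wu} is the Wu
class $v_2(M)$. So \S2.1 applies unchanged.

A filling now consists of the following data:
\begin{itemize}
\item a simplicial set $W\supset M$, and a subcomplex $V$ with
$M\cap V=\partial M$;
\item cocycles $P_i\in Z^{n-1}(W,V)$ extending the $p_i$;
\item an extension $\xi$ of $\nu$ over $W$, and a class
$\omega\in h_{n+1}(W,M\cup V)$ whose boundary in
$h_n(M\cup V,V)=h_n(M,\partial M)$ is $\rho$.
\end{itemize}
We let $\int_W$ be evaluation on a chain $[W]$ that represents the image of
$\omega$ and satisfies $\partial[W]=[M]$ modulo $V$. Then \eqref{stokes} holds,
and parts (a), (c) and (d) of Claim 2.2 are proved exactly as before. Three
points remain.

\topic{Existence of fillings} The map $BO\to BG$ is 2-connected, so
$\pi_0MG=\Z/2$ and $\pi_1MG=0$, just as for unoriented bordism. The argument of
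\S2.2 therefore shows that $MG_n(Y,*)\to H_n(Y,*)$ is injective. Together, $\nu$
and $f$ give a simplicial map from $(M,\partial M)$ to the singular complex of
$(BG\times Y,BG\times*)$. Let $(W,V)$ be its mapping cylinder, with $\xi$ pulled
back from $BG$. Then $h_n(W,V)=MG_n(Y,*)$. Under the conditions of Claim 2.1,
$\rho$ maps to zero in this group. The exact sequence of the triple
$(W,M\cup V,V)$ then supplies $\omega$, and the $P_i$ are found as before.

\topic{Independence of the filling} Glue two fillings, with their fibrations,
along $M$ to obtain $X$. The class $\omega-\omega'$ in
$h_{n+1}(X,M\cup V\cup V')$ has boundary $\rho-\rho=0$ in $h_n(M,\partial M)$.
So it lifts to $h_{n+1}(X,V\cup V')$. Since $H_{n+1}(M,\partial M)=0$, the image
of the lift in homology is represented by $[W]+[W']$. The class $o(X,s)$
restricts to $o(W,s)$ and $o(W',s)$, and it maps to $w_2(\xi)$. Applying
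\eqref{wu} to the glued cocycle gives $\kappa_W(s)+\kappa_{W'}(s)=0$. This
proves (b).

\topic{The cylinder} A filling in the sense of \S2.2 becomes one in the present
sense by the Pontrjagin--Thom construction, and it gives the same value of
$\kappa$. So (e) still holds for the manifold triple $T_0$, which is the only
case in which it is used.

\medskip
The argument of \S2.4 now applies word for word. This proves Claims 1.1(P) and
1.1(S) for Poincar\'e pairs, by a bijection that agrees with the earlier one on
PL manifolds.

\section*{References}

\noindent 1. G. Brumfiel and J. Morgan, Quadratic functions of cocycles and Pin
structures, arXiv:1808.10484.

\smallskip\noindent 2. D. Gaiotto and A. Kapustin, Spin TQFTs and fermionic
phases of matter, arXiv:1505.05856.

\smallskip\noindent 3. R. Thorngren, Anomalies and bosonization,
arXiv:1810.04414.

\smallskip\noindent 4. R. Kobayashi, Pin TQFT and Grassmann integral,
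arXiv:1905.05902.

\smallskip\noindent 5. S. Tata, Geometrically interpreting higher cup products,
and application to combinatorial Pin structures, arXiv:2008.10170.

\smallskip\noindent 6. S. Tata, R. Kobayashi, D. Bulmash and M. Barkeshli,
Anomalies in (2+1)D fermionic topological phases and (3+1)D path integral state
sums for fermionic SPTs, arXiv:2104.14567.

\smallskip\noindent 7. R. Kobayashi, K. Ohmori and Y. Tachikawa, On gapped
boundaries for SPT phases beyond group cohomology, arXiv:1905.05391.

\smallskip\noindent 8. E. H. Brown, Jr., Generalizations of the Kervaire
invariant, Ann. of Math. 95 (1972), 368--383.

\smallskip\noindent 9. N. E. Steenrod, Products of cocycles and extensions of
mappings, Ann. of Math. 48 (1947), 290--320.

\smallskip\noindent 10. R. C. Kirby and L. R. Taylor, Pin structures on
low-dimensional manifolds, in Geometry of Low-Dimensional Manifolds 2, London
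Math. Soc. Lecture Note Ser. 151 (1990), 177--242.

\smallskip\noindent 11. S. Buoncristiano, C. P. Rourke and B. J. Sanderson, A
Geometric Approach to Homology Theory, London Math. Soc. Lecture Note Ser. 18
(1976).

\smallskip\noindent 12. E. C. Zeeman, Relative simplicial approximation, Proc.
Cambridge Philos. Soc. 60 (1964), 39--43.

\smallskip\noindent 13. F. Quinn, Surgery on Poincar\'e and normal spaces, Bull.
Amer. Math. Soc. 78 (1972), 262--267.

\smallskip\noindent 14. M. Spivak, Spaces satisfying Poincar\'e duality,
Topology 6 (1967), 77--101.

\end{document}
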